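# K-theoretic Hall algebras and quantum loop superalgebras: the isomorphism theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neguț constructed surjections from the localized K-theoretic Hall algebras of certain quivers with potential onto the positive halves of the quantum affine and toroidal orthosymplectic superalgebras. We prove that all these surjections are isomorphisms. The Hall algebra is identified with the spherical shuffle algebra already over $\mathbb Z[q^{\pm1},(1-q^r)^{-1}]_{r\ge1}$, and at every $q\in\mathbb C^*$ that is not a root of unity. The proof rests on a general criterion in terms of graded modules over the Jacobi algebra. The criterion also applies to super type $A$, to all consistent dimer models, and to non-simply-laced quantum loop groups.

## 1. Introduction

### 1.1. Setting

Let $Q$ be a finite quiver with vertex set $I$. Let $T$ be a complex torus with character group $\Lambda$, and give each arrow $\alpha$ a weight $t_\alpha\in\Lambda$. Let $W$ be a potential all of whose cycles have total weight $1$. As in [N3], we assume that $t_\alpha\ne1$ for every loop $\alpha$. The K-theoretic Hall algebra [P] is the $\mathbb Z[\Lambda]$-algebra
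$$\mathcal H=\bigoplus_{\mathbf n\in\mathbb N^I}K_0\Big(\mathrm{MF}^T\big(\mathrm{Rep}_{\mathbf n}(Q)/GL_{\mathbf n},\ \operatorname{tr}W\big)\Big),$$
where MF is the absolute derived category of coherent factorizations.

Call a commutative $\mathbb Z[\Lambda]$-algebra $\mathbf k$ *admissible* if it is torsion-free as an abelian group and $1-\chi$ is invertible in $\mathbf k$ for every $1\neq\chi\in\Lambda$. For $T=\mathbb C^*$, examples are $\mathbb Q(q)$, the ring $\mathbb Z[q^{\pm1},(1-q^r)^{-1}]_{r\geq 1}$, and $\mathbb C$ with $q$ not a root of unity. Put $\mathcal H_{\mathbf k}=\mathbf k\otimes_{\mathbb Z[\Lambda]}\mathcal H$. The *localized* Hall algebra $\mathcal H_{\rm loc}$ is the case $\mathbf k=\operatorname{Frac}\mathbb Z[\Lambda]$.

There is an algebra homomorphism [P, Proposition 3.6]
$$\iota:\mathcal H_{\mathbf k}\longrightarrow\mathcal V_{\mathbf k}=\bigoplus_{\mathbf n}\mathbf k[z_{i1}^{\pm1},\dots,z_{in_i}^{\pm1}]^{\rm sym}_{i\in I}$$
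to the shuffle algebra with kernel $\zeta_{ij}(x)=(1-x)^{-\delta_{ij}}\prod_{\alpha:i\to j}(1-t_\alpha x)$. The *spherical shuffle algebra* $\mathcal S_{\mathbf k}\subset\mathcal V_{\mathbf k}$ is generated by the Laurent polynomials in one variable.

One may twist the products so that the $\zeta_{ij}$ change by monomials. This changes neither the linear map $\iota$ nor the subspace $\mathcal S_{\mathbf k}$, except that the half-integral twists of [NT2] multiply each graded piece by a fixed monomial. We therefore ignore twists.

### 1.2. Previous results

Neguț and Tsymbaliuk [NT2] proved that the positive half $U_q^+(L\mathfrak g)$ of a quantum affine or non-special quantum toroidal superalgebra of type $A,B,C,D$ is the spherical shuffle algebra of its decorated Dynkin diagram. Neguț [N3, Theorem 1.1] equipped these diagrams with potentials and showed that $\iota$ induces a **surjection**
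$$\mathcal H_{\rm loc}\twoheadrightarrow U_q^+(L\mathfrak g).\tag{1}$$
He had earlier proved the analogous surjection for a large class of quivers of toric Calabi–Yau threefolds [N2, Corollary 1.18]. These results describe the Hall algebra modulo the kernel of $\iota$, which they leave undetermined.

Injectivity of $\iota$ is known for tripled quivers with their canonical cubic potential, under conditions on $T$. This is due to Varagnolo and Vasserot [VV]; see also [N1], and [JN] for a loop-nilpotent version. Among the diagrams in (1), tripled quivers account only for the purely even simply-laced ones. In toroidal super type $A$, Varagnolo and Vasserot constructed a homomorphism from the quantum group to the Hall algebra, and pointed out that they lacked the corresponding torsion-freeness statement. To my knowledge, injectivity of (1) has been open in general.

### 1.3. New results

**Theorem A.** *Let $(Q,W,T)$ be any of the quivers with potential of [N3, §3.3], with any of the coefficients allowed there. Thus $Q$ is a finite diagram of type $A,B,C,D$, a non-special extended diagram, or a diagram of $\widehat{\mathfrak{sl}}_{m|n}$ with $m\ne n$. Then for every admissible $\mathbf k$, the map $\iota$ is an isomorphism $\mathcal H_{\mathbf k}\xrightarrow{\sim}\mathcal S_{\mathbf k}$. In particular, (1) is an isomorphism:*
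$$\mathcal H_{\rm loc}\cong U_q^+(L\mathfrak g).$$

So these Hall algebras are generated in the simple dimension vectors, and the Drinfeld and Serre relations present $\mathcal H_{\rm loc}$. Our proof does not use wheel conditions or the surjectivity of (1). We use [NT2] only to identify the spherical shuffle algebra with $U_q^+(L\mathfrak g)$.

Theorem A follows from a general criterion. Let $J=\mathbb CQ/(\partial W)$ be the Jacobi algebra. The *covering quiver* $\widetilde Q$ has vertex set $I\times\Lambda$, and an arrow $(i,\chi)\to(j,\chi t_\alpha)$ for each $\alpha:i\to j$ and $\chi\in\Lambda$. It has no loops.

A *graded module* is a finite-dimensional $\Lambda$-graded $J$-module, viewed as a representation of $\widetilde Q$. Let $\theta$ be an integral linear form on dimension vectors of $\widetilde Q$. A representation $M$ is *$\theta$-semistable* if $\theta(\dim M)=0$ and $\theta(\dim M')\le0$ for all subrepresentations $M'$.

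**Theorem B.** *Suppose that $(Q,W,T)$ satisfies the following condition.*

**(U)** *For every dimension vector $d$ of $\widetilde Q$ whose support has at least two vertices, there is a $\theta$ with $\theta(d)=0$ such that no graded module of dimension $d$ is $\theta$-semistable.*

*Then $\iota$ is an isomorphism $\mathcal H_{\mathbf k}\xrightarrow{\sim}\mathcal S_{\mathbf k}$ for every admissible $\mathbf k$.*

**Theorem C.** *The conclusion of Theorem B also holds in the following cases, defined precisely in §5:*

1. *all consistent dimer models on the two-torus;*
2. *the quivers with potential attached to symmetrizable Cartan matrices in which $c_{ij}=-1$ or $c_{ji}=-1$ for all adjacent $i,j$.*

Part 1 determines the localized Hall algebra of a consistent dimer model completely, rather than modulo torsion. Part 2 and [NT1] give $\mathcal H_{\rm loc}\cong U_q^+(L\mathfrak g)$ for every simple Lie algebra $\mathfrak g$.

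Like [N3], Theorem A does not cover special diagrams. Proposition 4.4 shows that this restriction cannot simply be dropped.

The proof of Theorem B combines the Atiyah–Bott–Kirwan argument on unstable strata [Kir] with the window theorem of [HL, BFK]. Passing to graded quivers through torus fixed points is familiar from Nakajima's graded quiver varieties and from [HeL]. Condition (U) is akin to the vanishing of attractor invariants studied in [MP].

## 2. Restriction and induction in critical K-theory

### 2.1. Notation

Let a linear algebraic group $G$ act on a smooth quasi-projective variety $U$ with an invariant function $f$. Write $K_G(U,f)=K_0(\mathrm{MF}(U/G,f))$. We use the following standard facts; see [PV] and [P, §2].

* Every coherent factorization has a finite resolution by factorizations of vector bundles. There are pullbacks and proper pushforwards, which satisfy the projection formula and flat base change.
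* $K_G(U,f)=0$ if $f$ has no critical point on $U$.
* Restriction to an invariant open subset is surjective, because coherent factorizations extend.

For the rest of this section, $G$ is connected reductive, with maximal torus $H$, Lie algebra $\mathfrak g$, Weyl group $\mathfrak S_G$ and representation ring $R(G)$. Let $X$ be a representation of $G$, and let $f$ be an invariant function with $f(0)=0$. Restriction to the origin defines an $R(G)$-linear map
$$\iota:K_G(X,f)\to K_G(0,0)=R(G).$$
Under the identification $K_G(X)=R(G)$, it sends a factorization $(F_0,F_1)$ to $[F_0]-[F_1]$. In terms of singularity categories, this is pushforward from $f^{-1}(0)$. So it is the map $\iota$ of §1.

For a cocharacter $\lambda$ of $H$, write $X^\lambda$, $X^{\lambda\ge0}$, $X^{\lambda<0}$, and so on, for the sums of weight spaces. Let $L_\lambda\subset P_\lambda$ be the subgroups with Lie algebras $\mathfrak g^\lambda\subset\mathfrak g^{\lambda\ge0}$. Consider
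$$X^\lambda/L_\lambda\xleftarrow{\ \pi\ }X^{\lambda\ge0}/P_\lambda\xrightarrow{\ p\ }X/G .$$
The map $p$ is proper. Put $\operatorname{ind}_\lambda=p_*\pi^*$, and let $\operatorname{res}_\lambda:K_G(X,f)\to K_{L_\lambda}(X^\lambda,f)$ be the pullback.

Both operations commute with $\iota$. On representation rings, $\operatorname{res}_\lambda$ is the inclusion, and
$$\operatorname{ind}_\lambda(a)=\sum_{\sigma\in\mathfrak S_G/\mathfrak S_{L_\lambda}}\sigma\left(a\,\frac{\operatorname{eu}(X^{\lambda<0})}{\operatorname{eu}(\mathfrak g^{\lambda<0})}\right).\tag{2}$$
Here $\operatorname{eu}(V)=\prod_\chi(1-\chi^{-1})$, the product running over the weights of $V$.

**Lemma 2.1.** *For $a\in R(L_\lambda)$ and $\xi\in K_G(X,f)$,*
$$\operatorname{ind}_\lambda(a\cdot\operatorname{res}_\lambda\xi)=\operatorname{ind}_\lambda(a)\cdot\xi .$$

*Proof.* By the projection formula, it suffices to show that $p^*\xi=\pi^*\operatorname{res}_\lambda\xi$.

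The ring $\mathcal O(X^{\lambda\ge0})$ has non-positive $\lambda$-weights, and its weight zero part is $\mathcal O(X^\lambda)$. A $P_\lambda$-equivariant vector bundle $E$ is a finitely generated graded projective module over this ring. Let $E^k$ be the submodule generated by the elements of weight at least $k$. These submodules form a finite filtration. They are $P_\lambda$-stable because $P_\lambda$ does not lower weights. The quotient $E^k/E^{k+1}$ is canonically the pullback under $\pi$ of the weight $k$ part of $E|_{X^\lambda}$.

The filtration is functorial, so the differentials of a factorization preserve it. Summing the classes of the quotients proves the claim. ∎

### 2.2. Unstable critical loci

A character $\theta$ of $G$ gives a Kempf–Ness stratification
$$X=S_1\sqcup\dots\sqcup S_r\sqcup X^{ss},$$
ordered by decreasing instability; see [Kir] and [HL, §2.1]. The set $U_k=X\setminus(S_1\cup\dots\cup S_{k-1})$ is open, and $S_k$ is smooth and closed in $U_k$. Each stratum has a cocharacter $\lambda_k$ with $\langle\theta,\lambda_k\rangle\ne0$. Putting $Z_k=X^{\lambda_k}\cap U_k$, we have
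$$X^{\lambda_k\ge0}\cap U_k=\pi^{-1}(Z_k),\qquad S_k\cong G\times_{P_{\lambda_k}}\pi^{-1}(Z_k).\tag{3}$$
Let $i:S_k\to U_k$ be the inclusion.

We use the **window theorem** of [HL, Theorem 2.10] and [BFK]. For factorizations, see [T, Theorem 2.1], or [P, §2.7 and Proposition 2.1]. It says that $\mathrm{MF}(U_k/G,f)$ has a semiorthogonal decomposition with the following components:

* the images under $i_*\pi^*$ of the $\lambda_k$-weight subcategories of $\mathrm{MF}(Z_k/L_{\lambda_k},f)$;
* one further subcategory, which restriction maps equivalently onto $\mathrm{MF}(U_{k+1}/G,f)$.

We need only the resulting exact sequence
$$K_{L_{\lambda_k}}(Z_k,f)\xrightarrow{\ i_*\pi^*\ }K_G(U_k,f)\longrightarrow K_G(U_{k+1},f).\tag{4}$$

**Lemma 2.2.** *Suppose that $f$ has no critical point on $X^{ss}$. Then:*

1. *a class $\xi\in K_G(X,f)$ with $\operatorname{res}_{\lambda_k}\xi=0$ for all $k$ is zero;*
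2. *$K_G(X,f)$ is the sum of the images of the maps $\operatorname{ind}_{\lambda_k}$.*

*Proof.* Every class vanishes on $U_{r+1}=X^{ss}$. Suppose that $\xi$ vanishes on $U_{k+1}$. By (4), $\xi|_{U_k}=i_*\pi^*\eta$ for some $\eta$.

(1) Let $N$ be the normal bundle of $S_k$. For a vector bundle $F$ on $S_k$ there are functorial isomorphisms $L_si^*i_*F\cong\wedge^sN^\vee\otimes F$. By functoriality they also hold for factorizations. Restricting $\xi$ to $Z_k$ therefore gives
$$0=\xi|_{Z_k}=\sum_{s\geq 0}(-1)^s[\wedge^sN^\vee|_{Z_k}]\cdot\eta .$$
The group $K_{L_{\lambda_k}}(Z_k,f)$ is the direct sum of its $\lambda_k$-weight components. The bundle $N|_{Z_k}$ is a quotient of the trivial bundle with fibre $X^{\lambda_k<0}$, so its dual has strictly positive weights. If $\eta$ were nonzero, its lowest weight component would survive in the sum. Hence $\eta=0$, and $\xi$ vanishes on $U_k$. Descending induction on $k$ gives $\xi=0$.

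(2) Extend $\eta$ to a class $\tilde\eta$ on $X^{\lambda_k}$. By (3), $\operatorname{ind}_{\lambda_k}\tilde\eta$ restricts to $i_*\pi^*\eta$ on $U_k$. So $\xi-\operatorname{ind}_{\lambda_k}\tilde\eta$ vanishes on $U_k$. Again use descending induction. ∎

## 3. Proof of Theorem B

Call a cocharacter of the diagonal torus of a product of general linear groups *regular* if all its coordinates, in all the factors together, are distinct.

### 3.1. The covering quiver

For nonzero dimension vectors $d^1,\dots,d^h$ of $\widetilde Q$, put
$$X'=\prod_{s=1}^h\mathrm{Rep}_{d^s}(\widetilde Q),\qquad G'=\prod_{s=1}^hGL_{d^s}.\tag{5}$$
Let $H'\subset G'$ be the diagonal torus, and let $f'$ be the sum of the traces of $W$ on the factors. The critical points of $f'$ are the tuples of graded modules.

**Proposition 3.1.** *Assume (U). Then $\iota:K_{G'}(X',f')\to R(G')$ is injective, and its image lies in $\sum_{\lambda\ \mathrm{regular}}\operatorname{ind}_\lambda R(H')$.*

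*Proof.* If $X'=0$, then $\iota$ is the identity of $R(G')$, and $\operatorname{ind}_\lambda(a)=a$ for $a\in R(G')$. This proves the claim in that case.

In general, fix the total dimension and use descending induction on $h$. When $h$ is maximal, $X'=0$ because $\widetilde Q$ has no loops.

Suppose that $X'\ne0$. Then the support of some $d^s$ has at least two vertices. Choose $\theta$ for $d^s$ as in (U), and regard it as a character of $G'$ through the $s$-th factor. By King's criterion [Kin], $f'$ has no semistable critical point. So Lemma 2.2 applies.

Since $\theta(d^s)=0$ and $\langle\theta,\lambda_k\rangle\ne0$, the cocharacter $\lambda_k$ is not scalar on the $s$-th factor. Hence $(X'^{\lambda_k},L_{\lambda_k})$ is again of the form (5), with more than $h$ factors. The induction hypothesis applies to it.

If $\iota\xi=0$, then $\iota\operatorname{res}_{\lambda_k}\xi=0$, so $\operatorname{res}_{\lambda_k}\xi=0$ for all $k$. By Lemma 2.2(1), $\xi=0$.

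The claim about the image follows from Lemma 2.2(2). Indeed, for regular $\lambda$ and $M\gg0$, the cocharacter $M\lambda_k+\lambda$ is regular, and (2) gives $\operatorname{ind}_{\lambda_k}\circ\operatorname{ind}_\lambda=\operatorname{ind}_{M\lambda_k+\lambda}$. ∎

### 3.2. Localization

Fix $\mathbf n\in\mathbb N^I$ and an admissible $\mathbf k$. Put
$$X=\mathrm{Rep}_{\mathbf n}(Q),\qquad G=GL_{\mathbf n}\times T,\qquad f=\operatorname{tr}W,$$
and let $H\subset G$ be the diagonal maximal torus. Our convention is that the matrix entries of an arrow $\alpha:i\to j$ have weights $z_{jb}/(t_\alpha z_{ia})$. The opposite convention amounts to inverting $T$.

From now on all groups are tensored with $\mathbf k$ over $\mathbb Z[\Lambda]$. Thus $R(H)=\mathbf k[z_{ia}^{\pm1}]$, and $R(G)=\mathcal V_{\mathbf n}$ is the degree $\mathbf n$ part of $\mathcal V_{\mathbf k}$.

A regular cocharacter of $GL_{\mathbf n}$ orders the variables, and (2) is then the iterated shuffle product in that order. So the degree $\mathbf n$ part of $\mathcal S_{\mathbf k}$ is
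$$\mathcal S_{\mathbf n}=\sum_{\lambda\ \rm regular}\operatorname{ind}_\lambda R(H).\tag{6}$$
This is an ideal of $\mathcal V_{\mathbf n}$.

**Lemma 3.2.** *Let $g:R(H)\to F$ be a ring homomorphism to a field. There is a cocharacter $\mu$ of $H$ with the following properties, where $L=L_\mu$.*

1. *The weights of $X^\mu$ and the roots of $L$ are those weights of $X$ and roots of $G$ that $g$ sends to $1$.*
2. *$X^\mu=X'$ and $L=G'\times T'$, where $(X',G')$ is as in (5). The torus $T'$ acts trivially on $X'$ and projects isomorphically onto $T$.*
3. *There is $c\in R(L)$ such that $g(s)\ne0$, where*
$$s=\sum_{\sigma\in\mathfrak S_G/\mathfrak S_L}\sigma\big(c\cdot\operatorname{eu}(X/X^\mu)\big).$$
*Moreover, $s\in\operatorname{ind}_\mu R(L)$.*

*Proof.* Since $\mathbf k$ is admissible, $g$ is injective on $\Lambda$. Write $g(z_{ia})=x_{\kappa(i,a)}\,g(\chi_{ia})$, where $\chi_{ia}\in\Lambda$ and $x_1,\dots,x_h\in F^\times$ lie in distinct cosets of $g(\Lambda)$. Embed $(\mathbb C^*)^h\times T$ in $H$ by
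$$(y,t)\mapsto\big((y_{\kappa(i,a)}\chi_{ia}(t))_{i,a},\,t\big).$$
A character $\chi z_{jb}/z_{ia}$ with $\chi\in\Lambda$ is trivial on this subtorus exactly when $g$ sends it to $1$. Let $\mu$ be a generic cocharacter of the subtorus, and let $T'$ be the image of $T$. This gives (1) and (2), with the basis vector $(i,a)$ placed at the vertex $(i,\chi_{ia})$ of the factor $\kappa(i,a)$.

For (3), first note that $g\circ\sigma$ and $g$ agree on $R(L)$ only if $\sigma\in\mathfrak S_L$. Indeed, $g$ takes a single value $x$ on the $d$ variables $z$ of any block of $L$. Agreement gives $\prod_z(\tau-g(\sigma z))=(\tau-x)^d$ in $F[\tau]$. Hence $g(\sigma z)=g(z)$ for every variable $z$, which means that $\sigma\in\mathfrak S_L$.

Thus $c\mapsto g(s)$ is a linear combination of ring homomorphisms $R(L)\to F$ in which $g$ has coefficient $g(\operatorname{eu}(X/X^\mu))$. This coefficient is nonzero by (1). By linear independence of characters, $g(s)\neq0$ for some $c$.

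Finally, (2) gives $s=\operatorname{ind}_\mu\big(c\operatorname{eu}(X^{\mu>0})\operatorname{eu}(\mathfrak g^{\mu<0})\big)$. ∎

*Proof of Theorem B.* We first show that $\mathcal S_{\mathbf n}\subset\operatorname{Im}\iota$. For regular $\lambda$, the space $X^\lambda$ consists of the diagonal entries of the loops. The structure sheaf of its origin is a factorization, and $\iota$ sends it to a product of factors $1-t_\alpha$ with $\alpha$ a loop. This product is a unit. So $\iota:K_H(X^\lambda,f)\to R(H)$ is onto, and the inclusion follows from (6).

Let $\mathfrak m$ be a maximal ideal of $\mathcal V_{\mathbf n}$. Since $R(H)$ is integral over $\mathcal V_{\mathbf n}$, there is a homomorphism $g$ from $R(H)$ to a field with $\ker g\cap\mathcal V_{\mathbf n}=\mathfrak m$. Take $\mu,L,c,s$ from Lemma 3.2, so that $s\notin\mathfrak m$. We will show that $s$ annihilates both $\ker\iota$ and $\operatorname{Im}\iota/\mathcal S_{\mathbf n}$. As $\mathfrak m$ is arbitrary, both modules then vanish.

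By Lemma 3.2(2), the map $\iota$ for $(X^\mu,L)$ is obtained from the map in Proposition 3.1 by applying $\mathbf k\otimes_{\mathbb Z}-$. It is injective because $\mathbf k$ is flat over $\mathbb Z$. So $\iota\xi=0$ implies $\operatorname{res}_\mu\xi=0$. Lemma 2.1 then gives $s\xi=0$.

Now let $\xi$ be arbitrary, and let $\mathfrak l$ be the Lie algebra of $L$. By Proposition 3.1, $\iota\xi=\iota\operatorname{res}_\mu\xi$ is a sum of elements
$$\sum_{\sigma\in\mathfrak S_L}\sigma\left(a\,\frac{\operatorname{eu}((X^\mu)^{\lambda<0})}{\operatorname{eu}(\mathfrak l^{\lambda<0})}\right),\qquad a\in R(H),\quad\lambda\text{ regular}.$$
Since $\iota\xi$ is $\mathfrak S_G$-invariant, $s\cdot\iota\xi$ is the corresponding sum of elements
$$\sum_{\sigma\in\mathfrak S_G}\sigma\left(ac\,\frac{\operatorname{eu}(X/X^\mu)\operatorname{eu}((X^\mu)^{\lambda<0})}{\operatorname{eu}(\mathfrak l^{\lambda<0})}\right).$$
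The numerator is divisible by $\operatorname{eu}(X^{\lambda<0})$, and the denominator divides $\operatorname{eu}(\mathfrak g^{\lambda<0})$. By (2) and (6), each such element lies in $\mathcal S_{\mathbf n}$. ∎

### 3.3. A combinatorial form of the criterion

Call a finite set $\Sigma$ of vertices of $\widetilde Q$ *linked* if $|\Sigma|\ge2$ and the following holds. For all distinct $u,v\in\Sigma$, some path from $u$ to $v$ acts nontrivially on some graded module supported in $\Sigma$. The full subquiver on a linked set is strongly connected.

**Lemma 3.3.** *If there are no linked sets, then (U) holds.*

*Proof.* Let $d$ have support $\Sigma$ with $|\Sigma|\geq 2$. Choose distinct $u,v\in\Sigma$ such that every path from $u$ to $v$ acts by zero on every graded module supported in $\Sigma$. Put $\theta(d')=d_vd'_u-d_ud'_v$. If $M$ is a graded module of dimension $d$, the submodule $M'$ generated by $M_u$ has $M'_v=0$. Hence $\theta(\dim M')=d_ud_v>0$. ∎

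## 4. Proof of Theorem A

We first treat extended diagrams, and then deduce the other cases. Here $T=\mathbb C^*$. An arrow of weight $q^r$ has *degree* $r$, and the vertex $(i,q^r)$ of $\widetilde Q$ has *level* $r$. Paths are composed from right to left. We write $x\sim y$ if $x=\gamma y$ for some $\gamma\in\mathbb C^*$.

### 4.1. The quivers with potential

We recall the construction of [N3]. An extended diagram consists of a *body* and two *heads*.

The body is a chain with at least two vertices, and at least three if both heads have type $C$. Each edge of the chain is a pair of opposite arrows of the same degree $\pm1$, called its *sign*. A head is attached to each end vertex, called a *neck*, and each head also has a sign. A body vertex carries a loop exactly when the two edges or heads meeting it have the same sign $\epsilon$. The loop then has degree $-2\epsilon$.

The body contributes the following terms to $W$:

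* at a vertex with a loop, the product of the loop with the 2-cycle along each adjacent body edge;
* at a loopless vertex between two body edges, the product of the two 2-cycles.

Consider a head of sign $\epsilon$. Let $w$ be the loop at its neck if there is one, and otherwise the 2-cycle along the adjacent body edge. In both cases $\deg w=-2\epsilon$.

A head of type $B$ or $C$ has one vertex besides the neck, with an arrow $h$ from the neck and an arrow $h^*$ back. A head of type $D$ has two such vertices, and $h$ and $h^*$ then denote the sums of the two corresponding arrows. The remaining data are as follows.

| Head | $\deg h=\deg h^*$ | Other arrows | Terms of $W$ |
|---|---|---|---|
| $B1$ | $\epsilon$ | loop $\nu$ of degree $-\epsilon$ | $wh^*h+\nu^2hh^*$ |
| $B2$ | $\epsilon$ | loops $\nu,\omega$ of degrees $\epsilon,-2\epsilon$ | $wh^*h+\omega hh^*+\omega\nu^2$ |
| $C$ | $2\epsilon$ | loop $\omega$ of degree $-4\epsilon$ | $w^2h^*h+\omega hh^*$ |
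| $D1$ | $\epsilon$ | a loop of degree $-2\epsilon$ at each head vertex, with sum $\omega$ | $wh^*h+\omega hh^*$ |
| $D2$ | $\epsilon$ | opposite arrows of degree $-2\epsilon$ between the head vertices, with sum $\omega$ | $wh^*h+\omega hh^*$ |

In type $D$, only the closed paths in the last column are kept. In [N3] the cycles carry arbitrary nonzero coefficients. Rescaling the arrows of the heads makes the coefficients in the table equal to $1$. We leave the body coefficients arbitrary.

There is one exception, called "type $C$ Case 3" in [N3]. Here the neck of a $C$ head has no loop, and the next body vertex $y$ has a loop $\omega_y$. Let $\rho_2$ be the 2-cycle at $y$ through the neck, and let $\rho_1$ be the 2-cycle in the other direction. Let $\beta$ be the 4-cycle from $y$ to the head vertex and back. The relevant terms of the potential in [N3] are
$$\gamma_1\omega_y\rho_1+\gamma_2\omega_y\rho_2+\gamma_3\beta\rho_1+\gamma_4\beta\rho_2,\qquad\gamma_1\gamma_2\ne0,\quad\gamma_1\gamma_4\ne\gamma_2\gamma_3 .$$
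Up to rotation, $\beta\rho_2=w^2h^*h$.

The substitution $\omega_y\mapsto\omega_y-(\gamma_3/\gamma_1)\beta$ is a degree-preserving automorphism of the path algebra, so it does not affect (U). It removes the third term and gives the fourth a nonzero coefficient. No other term of $W$ contains $\omega_y$. If both heads are of this kind, we make both substitutions. So we may assume that $W$ is as in the table.

The cycle $\rho_1$ would be ambiguous if $y$ were the neck of a $D$ head. That diagram has $\Delta=0$ in (7) below, so it is special and is excluded.

### 4.2. Columns and rays

Group the vertices into *columns*. Each body vertex is a column, the vertex of a $B$ head is a column, and the two vertices of a $D$ head form one column. The vertex of a $C$ head lies in no column, so its neck is an end column.

Number the columns $0,\dots,\ell$ in order; note that $\ell\ge1$. Let $1_j$ be the idempotent of column $j$. Let $a_j$ be the sum of the arrows from column $j-1$ to column $j$, and let $a_j^*$ be the sum of the opposite arrows. Both have degree $\epsilon_j=\pm1$.

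We define elements $c_j^\pm\in1_jJ1_j$ of degree $\pm2$. For $0<j<\ell$, these are $a_ja_j^*$ and $a_{j+1}^*a_{j+1}$ if $\epsilon_j\ne\epsilon_{j+1}$. Otherwise they are $a_ja_j^*$ and the loop.

At an end column whose head has sign $\epsilon$, we define $c^\pm$ and a further element $b$, the *bounce*, by the next table. In type $D$, $1'$ and $1''$ are the idempotents of the two head vertices.

| Head | $b$ | $\deg b$ | $c^{\epsilon}$ | $c^{-\epsilon}$ |
|---|---|---|---|---|
| $B1$ | $\nu$ | $-\epsilon$ | $hh^*$ | $\nu^2$ |
| $B2$ | $\nu$ | $\epsilon$ | $hh^*$ | $\omega$ |
| $C$ | $h^*h$ | $4\epsilon$ | $wb+bw$ | $w$ |
| $D1,D2$ | $1'-1''$ | $0$ | $hh^*$ | $\omega$ |

Denote the two bounces by $b_0$ and $b_\ell$, and put
$$\Delta=2(\epsilon_1+\dots+\epsilon_\ell)+\deg b_0+\deg b_\ell.\tag{7}$$
If exactly one head has type $B$, then $\Delta$ is odd. Otherwise $q^{\Delta/2}$ is the product of parameters in [N3, Definition 2.13]. So **the diagram is non-special exactly when $\Delta\ne0$.**

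**Lemma 4.1.** *The following hold in $J$.*

1. *$a_j^*a_j\sim c_{j-1}^{\epsilon_j}$ and $a_ja_j^*\sim c_j^{\epsilon_j}$. At an end column $j$, the square $b_j^2$ is a scalar multiple of $c_j^+$, $c_j^-$ or $1_j$.*
2. *$c_j^\pm a_j\sim a_jc_{j-1}^\pm$, $\ c_{j-1}^\pm a_j^*\sim a_j^*c_j^\pm$, and $c_j^+c_j^-\sim c_j^-c_j^+$.*
3. *A bounce commutes up to sign with $c^+$ and $c^-$, except that in type $C$ we have $c^{-\epsilon}b=-bc^{-\epsilon}+c^\epsilon$.*
4. *The algebra $\bigoplus_{i,j}1_jJ1_i$ is generated by the elements $1_j,a_j,a_j^*,c_j^\pm,b_0,b_\ell$.*

*Proof.* Differentiating $W$ with respect to the arrows of a head gives the following relations.

* Type $B1$: $\nu hh^*+hh^*\nu=0$.
* Type $B2$: $hh^*=-\nu^2$ and $\nu\omega+\omega\nu=0$.
* Type $D1$: $hh^*$ is off-diagonal with respect to $1',1''$, while $\omega$ is diagonal.
* Type $D2$: $hh^*$ is diagonal, while $\omega$ is off-diagonal.
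* Type $C$:
$$hh^*=0,\qquad\omega h=-hw^2,\qquad h^*\omega=-w^2h^*.\tag{8}$$

In type $C$ it follows that $b^2=0$ and $bw^2=w^2b$, so $wb+bw$ commutes with $b$ and $w$. This proves (3) and the statement about $b_j^2$.

The rest of (1) holds by definition, or follows by differentiating $W$ with respect to a body loop. At a $C$ neck with a loop $w$, this derivative says that the adjacent body 2-cycle is proportional to $wb+bw$, as required.

For (2), put $\delta=\epsilon_j$. The relations for $c^\delta$ follow from (1). The terms of $W$ involving $a_j$ or $a_j^*$ are nonzero multiples of $c_{j-1}^{-\delta}a_j^*a_j$ and $c_j^{-\delta}a_ja_j^*$, with one exception. At a loopless $C$ neck, say column $j=\ell$, the second term is replaced by $w^2b$ with $w=a_ja_j^*$. Its derivatives are
$$(wb+bw)a_j=c_j^{-\delta}a_j\qquad\text{and}\qquad a_j^*(wb+bw)=a_j^*c_j^{-\delta}.$$
In every case, the derivatives of $W$ with respect to $a_j^*$ and $a_j$ give the relations for $c^{-\delta}$. Every column has a neighbouring column, so these relations and (1) imply $c_j^+c_j^-\sim c_j^-c_j^+$.

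For (4), note that in type $D$ the idempotents $1',1''$ are $(1_j\pm b_j)/2$. In type $C$, an excursion through the head vertex is $h^*\omega^kh=(-1)^kbw^{2k}$. ∎

A *ray* is a composable word in the letters $a_j,a_j^*,b_0,b_\ell$ with no subword $a_ja_j^*$, $a_j^*a_j$ or $b_j^2$. Equivalently, its letters, in the order in which they are applied, form a consecutive piece of the periodic sequence
$$\dots,\ a_1,\dots,a_\ell,\ b_\ell,\ a_\ell^*,\dots,a_1^*,\ b_0,\ a_1,\dots\tag{9}$$
Each letter occurs once per period, and a period has degree $\Delta$.

**Lemma 4.2.** *The space $1_jJ1_i$ is spanned by the elements $(c_j^-)^x\rho\,(c_i^+)^y$, where $x,y\ge0$ and $\rho$ is a possibly empty ray from column $i$ to column $j$.*

*Proof.* Take a word in the generators of Lemma 4.1(4), and induct on its number of letters $a,a^*,b$. Parts (2) and (3) let us move every $c^-$ to the left and every $c^+$ to the right, modulo words with fewer such letters. If the middle part is not a ray, part (1) lowers the number of such letters. ∎

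### 4.3. There are no linked sets

**Proposition 4.3.** *A non-special extended diagram has no linked sets.*

*Proof.* Suppose that $\Sigma$ is linked.

**Case 1: $\Sigma$ meets at least two columns.** By connectedness, these columns form an interval $[l,r]$ with $l<r$. Let $\tau_j$ be the highest level of $\Sigma$ in column $j$.

Follow a ray that starts at level $\tau_i$ of column $i$ and stays in the columns $[l,r]$. Its *height* at any stage is the current level minus $\tau_j$, where $j$ is the current column. Call the ray *tight* if its height is always at most $0$ and equals $0$ at the end.

*Step 1. For distinct $i,j\in[l,r]$ there is a tight ray from $i$ to $j$.*

Since $\Sigma$ is linked, some element of $1_jJ1_i$ of degree $\tau_j-\tau_i$ acts nontrivially on level $\tau_i$ of a graded module supported in $\Sigma$. By Lemma 4.2, we may take this element to be $(c_j^-)^x\rho(c_i^+)^y$.

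If $y>0$, the action passes through level $\tau_i+2$ of column $i$. If $x>0$, it passes through level $\tau_j+2$ of column $j$. Both are outside $\Sigma$, so $x=y=0$. Thus $\rho$ acts nontrivially, so it stays in $\Sigma$ and is tight.

*Step 2. One of the two bounces occurs in no tight ray.*

This is clear unless $[l,r]=[0,\ell]$. In that case, a letter from column $i$ to column $j$ changes the height by its degree plus $\tau_i-\tau_j$. Let $(\eta_k)_{k\in\mathbb Z}$ be the partial sums of these changes along (9). Then $\eta_{k+2\ell+2}=\eta_k+\Delta$.

If $\Delta>0$, take the least $k$ with $\eta_k>0$. In any ray containing the letter that leads to position $k$, the height after that letter exceeds the initial height.

If $\Delta<0$, take the greatest $k$ with $\eta_k>0$. In any ray containing the letter that leaves position $k$, the height before that letter exceeds the final height.

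In both cases some letter occurs in no tight ray. Step 1, applied to adjacent columns, shows that every $a_j$ and every $a_j^*$ occurs in a tight ray. So the missing letter is a bounce.

*Step 3.* Reflecting the diagram if necessary, assume that $b_0$ occurs in no tight ray. Then a tight ray that moves left never turns around. So a tight ray from $r-1$ to $r$ is $a_r$ or $b_\ell a_r$, and a tight ray from $r$ to $r-1$ is $a_r^*$ or $a_r^*b_\ell$. The options containing $b_\ell$ require $r=\ell$.

By Step 1 there is a tight ray in each direction, and their degrees add up to zero. Hence
$$2\epsilon_r+k\deg b_\ell=0,$$
where $k\in\{0,1,2\}$ counts the bounces used. Since $\deg b_\ell\in\{0,\pm1,\pm4\}$, we must have $k=2$ and $\deg b_\ell\ne0$. But tightness of $b_\ell a_r$ forces $\deg b_\ell\ge0$, and tightness of $a_r^*b_\ell$ forces $\deg b_\ell\le0$. This is a contradiction.

**Case 2: $\Sigma$ meets at most one column.** The full subquiver on $\Sigma$ is connected and contains an oriented cycle. So it has arrows of both positive and negative degree. Inspecting §4.1 leaves two possibilities. In each we may assume $\epsilon=1$, after negating all degrees.

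*(a) $\Sigma$ lies over the vertex of a $B2$ head.* On modules supported in $\Sigma$ we have $\nu^2=0$ and $\nu\omega=-\omega\nu$. Every path therefore acts as a multiple of $\omega^k$ or $\nu\omega^k$, and these have degree at most $1$. So $\Sigma$ consists of two consecutive levels. Then $\omega$ acts by zero, and no path from the upper level to the lower one acts nontrivially. This is a contradiction.

*(b) $\Sigma$ lies over the vertex of a $C$ head and its neck, and meets both.* On modules supported in $\Sigma$ we have $wb+bw=0$. This follows from Lemma 4.1(1) if the neck has a loop, and otherwise $w$ acts by zero. By (8), every path from the neck to the head vertex acts as a multiple of some $hw^k$. Every path in the other direction acts as a multiple of some $w^kh^*$.

Let $\tau^-$ and $\tau^+$ be the lowest and highest levels of $\Sigma$ over the neck. Let $\tau$ be any level of $\Sigma$ over the head vertex. Since $w$ lowers the level, a nonzero path from $\tau^-$ to $\tau$ has $k=0$, so $\tau=\tau^-+2$. Likewise a nonzero path from $\tau$ to $\tau^+$ has $k=0$, so $\tau^+=\tau+2$.

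Thus $\tau$ is unique, and $\omega$ acts by zero. Every path from $\tau^+$ to $\tau$ then acts as a multiple of $hw^2=-\omega h=0$. This is a contradiction. ∎

*Proof of Theorem A.* By Theorem B and Lemma 3.3, it suffices to exclude linked sets. For non-special extended diagrams this is Proposition 4.3.

Every finite diagram, with its potential, is the restriction of a non-special extended diagram to a full subquiver. To see this, prolong the body at each free end. Choose the first new sign according to whether the end vertex has a loop, and attach a $B$ head. Add one more edge if necessary to make $\Delta\ne0$, and choose allowed coefficients for the new terms. Graded modules of the finite diagram extend by zero to graded modules of the extended one. So the finite diagram has no linked sets.

Finally, consider $\widehat{\mathfrak{sl}}_{m|n}$, with $N=m+n$ and periodic parity sequence $(s_j)$. The diagram is a cycle with the body terms of §4.1. The arrows $j-1\to j$ and $j\to j-1$ have weights $q^{-s_j}d^{-s_j}$ and $q^{-s_j}d^{s_j}$. Choose $\phi:\mathbb Z\to\mathbb Z$ with $\phi(j)-\phi(j-1)=-s_j$, and consider the map
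$$(j,q^r)\mapsto(j\bmod N,\ q^rd^{\phi(j)}).$$
It is a local isomorphism, compatible with the relations, from the covering quiver of the infinite periodic type $A$ chain to $\widetilde Q$. It is injective because $\phi(j+N)-\phi(j)=n-m\neq0$. Every component of $\widetilde Q$ lies in its image for a suitable $\phi$. A linked set is finite and connected, so it would give a linked set in finite type $A$, which is impossible. ∎

### 4.4. Special diagrams

**Proposition 4.4.** *Consider a special diagram of type $BB$ with the potential of §4.1, and let $\mathbf k=\mathbb Q(q)$. Then $\operatorname{Im}\iota\not\subset\mathcal S_{\mathbf k}$.*

*Proof.* Since $\Delta=0$, a period of (9) lifts to a cycle in $\widetilde Q$. The parity of level minus column is constant on the rightward half of this cycle, and takes the other value on the leftward half. So the cycle visits two distinct levels in each column.

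Only the bounces change this parity, and $\widetilde Q$ has no 2-cycles. Hence the cycle is a full subquiver of $\widetilde Q$. No term of $W$ contains both bounces, so the potential vanishes on it.

Take $\mathbf n=(2,\dots,2)$, and let $g$ specialize the variables to the powers of $q$ given by the visited levels. In Lemma 3.2, $X^\mu$ is then a representation space of the cycle, and $f|_{X^\mu}=0$. Hence $\operatorname{ind}_\mu R(L)\subset\operatorname{Im}\iota$, so $\operatorname{Im}\iota$ contains an element $s$ with $g(s)\ne0$.

On the other hand, every regular $\lambda$ is negative on some arrow of the cycle. So $g(\operatorname{eu}(X^{\lambda<0}))=0$, while $g(\operatorname{eu}(\mathfrak g^{\lambda<0}))\ne0$. By (2) and (6), $g$ vanishes on $\mathcal S_{\mathbf n}$. ∎

## 5. Proof of Theorem C

### 5.1. Dimer models

Let $Q$ be embedded in the real two-torus $\mathbb T^2$. Assume that its faces are discs bounded by oriented cycles of length at least three, and that each arrow lies on one face of each orientation. Let $W=\sum_F\gamma_FF$ be the sum of the face cycles, with arbitrary $\gamma_F\in\mathbb C^*$.

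Two paths are *F-term equivalent* if they differ by repeatedly exchanging the two complements of an arrow in its two faces. Such paths are proportional in $J$. By *consistent* we mean that the following two standard properties hold; see [Br, D, MR].

* The arrows admit positive real charges such that every face has total charge $1$.
* Given two paths in the universal cover with the same endpoints, one is F-term equivalent to the other times a nonnegative power of a face cycle.

We take any $T$ preserving $W$ for which the induced map $H_1(\mathbb T^2,\mathbb Z)\to\Lambda$ is injective. The usual rank two Calabi–Yau torus is an example. Each component of $\widetilde Q$ is then a copy of the lift of $Q$ to the plane. This lift has no loops, since a single arrow admits no F-term move and is not a power of a face cycle.

Suppose that $\Sigma$ is linked. Let $\alpha:v\to u$ be an arrow with both ends in $\Sigma$. Let $F$ be either face containing $\alpha$, and let $p_F$ be the rest of its boundary, a path from $u$ to $v$.

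The charge of $p_F$ is less than $1$. So every path from $u$ to $v$ is F-term equivalent to $p_F$ times a nonnegative power of a face cycle. Since $\Sigma$ is linked, $p_F$ acts nontrivially on a module supported in $\Sigma$. Hence all vertices of $F$ lie in $\Sigma$.

Repeating the argument with the other arrows of $F$ shows that $\Sigma$ contains every vertex of the plane. This contradicts finiteness, so Lemma 3.3 and Theorem B apply.

### 5.2. Symmetrizable Cartan matrices

Let $(c_{ij})$ be as in Theorem C, with positive integer symmetrizers $d_i$. Following [HeL], take a loop $\omega_i$ of degree $2d_i$ at each vertex. Whenever $c_{ij}<0$, take an arrow $a_{ij}:j\to i$ of degree $d_ic_{ij}$. Put $T=\mathbb C^*$ and
$$W=\sum_{c_{ij}<0}\gamma_{ij}\,\omega_i^{-c_{ij}}a_{ij}a_{ji},\qquad\gamma_{ij}\in\mathbb C^*.$$
In $J$ we have $\omega_i^{-c_{ij}}a_{ij}\sim a_{ij}\omega_j^{-c_{ji}}$.

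Suppose that $\Sigma$ is linked, and choose $v=(i,q^r)\in\Sigma$ with $r+d_i$ maximal. Since $\Sigma$ contains an oriented cycle, it has a vertex $u$ that does not lie over $i$.

By the relation above, every path from $u$ to $v$ is proportional to one that ends with $\omega_i^ka_{ij}$, where $0\le k\le-c_{ij}-1$. The source $(j,q^{r'})$ of this arrow $a_{ij}$ satisfies
$$r'+d_j=r-2kd_i-d_ic_{ij}+d_j\ \ge\ (r+d_i)+(d_i+d_j+d_ic_{ij})\ >\ r+d_i .$$
The last inequality holds because $-d_ic_{ij}\in\{d_i,d_j\}$. So this source lies outside $\Sigma$, and the path acts by zero on every module supported in $\Sigma$. This is a contradiction, so Lemma 3.3 and Theorem B apply. ∎
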